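\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\osp}{\mathfrak{osp}(1,2)}
\newcommand{\hf}{\tfrac12}

\title{Two involutions and the embedding of the Bannai--Ito algebra in $\mathcal{U}(\osp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the embedding of the Bannai--Ito algebra in $\mathcal{U}(\osp)$ found by Baseilhac, Genest, Vinet and Zhedanov. The three defining relations and the value of the Casimir operator are obtained together, by multiplying the simplest generator by an involution that depends on a sign. Injectivity is read off from the holomorphic realization. The integral formula for the Bannai--Ito polynomials is recovered from the same identities.
\end{abstract}

\section{Introduction}
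This paper traces the embedding of the Bannai--Ito algebra in $\mathcal{U}(\osp)$ to a pair of involutions, and in doing so reduces its proof to a few lines.

The Bannai--Ito algebra has three generators $K_1,K_2,K_3$, and the anticommutator of any two equals the third plus a central term. It was introduced in \cite{TVZ} to describe the bispectrality of the polynomials of Bannai and Ito \cite{BI}. It governs the Racah problem for $\osp$ \cite{GVZ14} and is isomorphic to a degenerate double affine Hecke algebra \cite{GVZ16}; see \cite{Survey} for a review.

Baseilhac, Genest, Vinet and Zhedanov \cite{BGVZ} realized this algebra inside a single copy of $\mathcal{U}(\osp)$ and deduced an integral formula for the Bannai--Ito polynomials. They justify the relations and the Casimir value by a direct calculation, which involves the nine products $K_iK_j$ and is not displayed. We know of no other proof. Injectivity is not discussed in \cite{BGVZ}; for the analogous map from the Racah algebra to a polynomial extension of $\mathcal{U}(\mathfrak{sl}_2)$ it is proved in \cite{BH}.

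None of the products $K_iK_j$ is expanded here. For each sign $\eta=\pm1$ we exhibit an involution $R$ and compute $K_3R$ and $RK_3$. The sum of these two products is a Hecke relation, and their difference gives $K_1+\eta K_2$. The rest follows from a general fact about involutions.

The ingredients have antecedents. That general fact is the standard computation with the intertwiner of the rank one graded affine Hecke algebra \cite{Lusztig}. The combinations $K_1\pm K_2$ and $K_3\mp\hf$ occur in the ladder operators of \cite[\S5]{Survey} and, added together, in the isomorphism of \cite{GVZ16}. The involutions are built from the operators that Vinet and Zhedanov attached to the little $-1$ Jacobi polynomials \cite{VZ}, and the expression we find for $K_2$ lifts the tridiagonalization formula of \cite{BGVZ} (see Remark~\ref{rem}). Our contribution is to combine these into a proof, which uses no outside result.

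The paper is arranged as follows. Section 2 states the theorem and proves the relations. Section 3 establishes injectivity in the holomorphic realization. The integral formula, which is not needed for the theorem, is rederived in Section 4. Section 5 concludes.

\section{The Bannai--Ito relations in $\mathcal{U}(\osp)$}
In this section we state the embedding theorem and derive its four identities.

\subsection{The embedding}
Write $[u,v]=uv-vu$ and $\{u,v\}=uv+vu$. As in \cite{BGVZ}, the grade involution $P$ is included in $\mathcal{U}=\mathcal{U}(\osp)$. Thus $\mathcal{U}$ is the real algebra with generators $A_0,A_\pm,P$ and relations
\begin{equation}\label{osp}
[A_0,A_\pm]=\pm A_\pm,\quad \{A_+,A_-\}=2A_0,\quad [A_0,P]=\{A_\pm,P\}=0,\quad P^2=1.
\end{equation}
Its Casimir element $Q$ is defined by
\begin{equation}\label{Q}
[A_-,A_+]=1+2QP.
\end{equation}
It is central: from $\{[A_-,A_+],A_\pm\}=\pm[\{A_-,A_+\},A_\pm]=2A_\pm$ one sees that $QP$ anticommutes with $A_\pm$, so $Q$ commutes with $A_\pm$, and it plainly commutes with $P$.

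For real $\mu_2,\mu_3,\mu_4$, the elements introduced in \cite{BGVZ} are
\begin{equation}\label{K}
\begin{aligned}
K_1&=A_+(A_0+\mu_2+\mu_3+\hf-\mu_4P)-A_-+(\mu_4-Q)P-\hf,\\
K_2&=-A_+(A_0+\mu_2+\mu_3+\hf)P+\mu_4A_++(A_0+\mu_3)P,\\
K_3&=(A_0+\mu_2-A_-)P.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{The elements \eqref{K} satisfy
\begin{equation}\label{BI}
\begin{aligned}
&\{K_2,K_3\}=K_1+\omega_1,\qquad \omega_1=2(\mu_4Q+\mu_2\mu_3),\\
&\{K_3,K_1\}=K_2+\omega_2,\qquad \omega_2=2(\mu_3Q+\mu_2\mu_4),\\
&\{K_1,K_2\}=K_3+\omega_3,\qquad \omega_3=2(\mu_2Q+\mu_3\mu_4),\\
&K_1^2+K_2^2+K_3^2=Q^2+\mu_2^2+\mu_3^2+\mu_4^2-\tfrac14.
\end{aligned}
\end{equation}
Moreover, the abstract algebra $\mathcal{B}$ generated by $K_1,K_2,K_3$ and a central element $Q$, subject to \eqref{BI}, is mapped injectively into $\mathcal{U}$.}

\subsection{A property of involutions}
In any real algebra, let $a,b$ be central and suppose that
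\begin{equation}\label{hyp}
R^2=1,\qquad \{Y,R\}=2a,\qquad L=\hf[Y,R]+bR.
\end{equation}
Then
\begin{equation}\label{concl}
\{L,Y\}=2ab,\qquad L^2+Y^2=a^2+b^2.
\end{equation}
Indeed, $W=Y-aR$ anticommutes with $R$. Hence $W$, $R$ and $WR$ anticommute in pairs, and $(WR)^2=-W^2$. Since $Y=W+aR$ and $L=WR+bR$, we get $\{L,Y\}=2ab$, $Y^2=a^2+W^2$ and $L^2=b^2-W^2$.

\subsection{Proof of the relations}
Fix $\eta=\pm1$ and put $M=A_0+\mu_2$ and $E=A_+(1-\eta P)$. By \eqref{osp}, $PE=-EP=\eta E$, $E^2=0$ and $[M,E]=E$. The element
\[
R=P+\eta E=P(1+E)=(1-E)P
\]
is therefore an involution: $R^2=(1-E)(1+E)=1$. We claim that \eqref{hyp} holds with
\begin{equation}\label{data}
Y=K_3-\tfrac{\eta}{2},\qquad L=K_1+\eta K_2,\qquad a=\mu_2+\eta Q,\qquad b=\mu_4+\eta\mu_3.
\end{equation}
Since $K_3=(M-A_-)P=P(M+A_-)$, we have
\[
K_3R=(M-A_-)(1+E),\qquad RK_3=(1-E)(M+A_-).
\]
Here $A_-E=A_-A_+(1-\eta P)$ and $EA_-=A_+A_-(1+\eta P)$, so \eqref{osp} and \eqref{Q} give
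\[
\{A_-,E\}=2A_0-\eta P-2\eta Q,\qquad [A_-,E]=1+2QP-2\eta A_0P.
\]
The sum and the difference of the two products are thus
\begin{align}
\{K_3,R\}&=2M+[M,E]-\{A_-,E\}=\eta R+2a,\label{sum}\\
\hf[K_3,R]&=\hf\{M,E\}-A_--\hf[A_-,E]=E(M+\hf)-A_--\hf-QP+\eta A_0P.\label{diff}
\end{align}
Equation \eqref{sum} says that $\{Y,R\}=2a$. In the expression for $K_1+\eta K_2$ given by \eqref{K}, the terms containing $\mu_3$ or $\mu_4$ add up to $b(P+\eta E)=bR$, and the remaining terms form the right-hand side of \eqref{diff}. This proves the claim.

With the values \eqref{data}, the identities \eqref{concl} read
\begin{align*}
&\{K_3,K_1\}-K_2+\eta\bigl(\{K_2,K_3\}-K_1\bigr)=\omega_2+\eta\,\omega_1,\\
&K_1^2+K_2^2+K_3^2+\tfrac14+\eta\bigl(\{K_1,K_2\}-K_3\bigr)=Q^2+\mu_2^2+\mu_3^2+\mu_4^2+\eta\,\omega_3.
\end{align*}
They hold for both signs $\eta$, and this is precisely \eqref{BI}. \hfill$\square$

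\begin{Remark}\label{rem}
One has $R=Z+\eta X$ with $X=A_+$ and $Z=(1-A_+)P$. Separating the two signs in $R^2=1$ and in \eqref{sum} gives
\[
X^2+Z^2=1,\qquad \{X,Z\}=0,\qquad \{K_3,X\}=Z+2Q,\qquad \{K_3,Z\}=X+2\mu_2.
\]
Up to sign conventions, this is the algebra of \cite[\S6]{VZ}. The last equation of \eqref{hyp} becomes
\[
K_1=\hf[K_3,Z]+\mu_3X+\mu_4Z,\qquad K_2=\hf[K_3,X]+\mu_4X+\mu_3Z.
\]
After $Z$ is eliminated, the second formula is the tridiagonalization obtained in \cite{BGVZ} for the holomorphic realization.
\end{Remark}

\section{Holomorphic realization and injectivity}
In this section we complete the proof of the theorem by looking at leading coefficients in a family of representations.

\subsection{Action on monomials}
For real $\mu_1$, let $[n]_{\mu_1}=n+\mu_1(1-(-1)^n)$. The holomorphic realization on $\mathbb{R}[x]$ is
\[
A_0x^n=(n+\mu_1+\hf)x^n,\quad A_+x^n=x^{n+1},\quad A_-x^n=[n]_{\mu_1}x^{n-1},\quad Px^n=(-1)^nx^n.
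\]
These operators obey \eqref{osp}, and $Q$ acts as $\mu_1$. Formulas \eqref{K} become
\begin{equation}\label{action}
\begin{aligned}
K_3x^n&=\lambda_nx^n-(-1)^n[n]_{\mu_1}x^{n-1}, &\qquad \lambda_n&=(-1)^n(n+\mu_1+\mu_2+\hf),\\
K_2x^n&=\kappa_{n+1}x^{n+1}+\sigma_nx^n, & \sigma_n&=(-1)^n(n+\mu_1+\mu_3+\hf),\\
K_1x^n&=(-1)^{n+1}\kappa_{n+1}x^{n+1}+\text{lower terms}, & \kappa_n&=\mu_4+(-1)^n(n+\mu_1+\mu_2+\mu_3).
\end{aligned}
\end{equation}

\subsection{Proof of injectivity}
In $\mathcal{B}$, modulo shorter words in the $K_i$ with coefficients in $\mathbb{R}[Q]$, distinct generators anticommute and $K_1^2=-K_2^2-K_3^2$. By induction on length, $\mathcal{B}$ is spanned over $\mathbb{R}[Q]$ by the words $K_2^iK_1^eK_3^l$ with $e\in\{0,1\}$. A nonzero $u\in\mathcal{B}$ can therefore be written
\[
u=\sum_{j=0}^{d}K_2^j\,f_j(Q,K_3)+\sum_{j=1}^{d}K_2^{j-1}K_1\,g_j(Q,K_3),
\]
with polynomials $f_j,g_j$ such that $f_d,g_d$ are not both zero (we set $g_0=0$). By \eqref{action}, the coefficient of $x^{n+d}$ in $ux^n$ is
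\[
\kappa_{n+1}\cdots\kappa_{n+d}\,\bigl(f_d(\mu_1,\lambda_n)-(-1)^ng_d(\mu_1,\lambda_n)\bigr).
\]
Suppose that the image of $u$ in $\mathcal{U}$ vanishes. For each fixed $\mu_1$ and all large $n$, the $\kappa_n$ are nonzero and the $\lambda_n$ are distinct. Taking $n$ even and then odd shows that both polynomials $(f_d\mp g_d)(\mu_1,\cdot)$ have infinitely many zeros. As $\mu_1$ is arbitrary, $f_d=g_d=0$, a contradiction. The theorem is proved. \hfill$\square$

\section{Little $-1$ Jacobi and Bannai--Ito polynomials}
In this section we show that \eqref{concl} also yields the integral formula of \cite{BGVZ}. As in that paper, let $\mu_1,\mu_2,\mu_3\geq0$ and, for an integer $N\geq1$, set
\[
\nu=-(N+\mu_1+\mu_2+\mu_3+1),\qquad \mu_4=(-1)^{N+1}\nu,
\]
so that $\kappa_{N+1}=0$.

\subsection{The two eigenbases}
The $\lambda_n$ are now distinct, so $K_3$ has a unique monic eigenpolynomial $\psi_n$ of each degree $n$. We use the following facts from \cite[\S2]{VZ}: the eigenpolynomials of the operator $K_3$ in \eqref{action} are the little $-1$ Jacobi polynomials, $\psi_n=J_n^{(2\mu_1,2\mu_2)}$, and
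\[
\int_{-1}^{1}w\,\psi_n\psi_m\,dx=h_n\delta_{nm},\qquad h_n>0,\qquad w(x)=|x|^{2\mu_1}(1-x^2)^{\mu_2-1/2}(1+x).
\]
For $0\le k\le N$, \eqref{action} gives
\[
(-1)^{N+1}K_2\,x^{N-k}=(-1)^k(k+\nu+\mu_2+\hf)\,x^{N-k}-(-1)^k[k]_\nu\,x^{N-k+1}.
\]
This is the action of $K_3$ on $x^k$ with $\mu_1$ replaced by $\nu$. The $\sigma_n$ being distinct, the eigenvectors of $K_2$ of degree at most $N$ are
\[
\chi_k(x)=x^NJ_k^{(2\nu,2\mu_2)}(1/x),\qquad K_2\chi_k=\Omega_k\chi_k,\qquad \Omega_k=\sigma_{N-k}.
\]

\subsection{The integral formula}
Put $y_n=n+\mu_1+\mu_2$, $a_n=\mu_1+(-1)^n\mu_2$ and $b_n=\mu_3+(-1)^n\mu_4$. Let $n\geq1$ and take $\eta=(-1)^n$ in \eqref{data}, so that $a=\eta a_n$ and $b=\eta b_n$. The operator $Y$ has the simple eigenvalues $-\eta y_n$ and $\eta y_n$ on $\psi_{n-1}$ and $\psi_n$.

We argue as with the ladder operators of \cite[\S5]{Survey}. If $Yv=yv$ with $y\neq0$, the first identity in \eqref{concl} shows that $Lv-(ab/y)v$ lies in the kernel of $Y+y$. Hence $\eta L=K_2+\eta K_1$ preserves the span of $\psi_{n-1},\psi_n$, and its diagonal entries there are $-a_nb_n/y_n$ and $a_nb_n/y_n$. By the second identity, the product of its off-diagonal entries is $-(y_n^2-a_n^2)(y_n^2-b_n^2)/y_n^2$. For $\eta=1$ one also has $R\psi_0=\psi_0$, whence $(K_2+K_1)\psi_0=b_0\psi_0$. Averaging over $\eta$, we obtain
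\begin{equation}\label{tri}
K_2\psi_n=\kappa_{n+1}\psi_{n+1}+d_n\psi_n+e_n\psi_{n-1},\qquad
d_n=\frac{a_nb_n}{2y_n}-\frac{a_{n+1}b_{n+1}}{2y_{n+1}},
\end{equation}
where $\psi_{-1}=0$ and $a_0/y_0$ is read as $1$. Moreover
\[
\kappa_ne_n=\mathsf{A}_{n-1}\mathsf{C}_n,\qquad
\mathsf{A}_{n-1}=\frac{(y_n+a_n)(y_n+b_n)}{2y_n},\qquad
\mathsf{C}_n=-\frac{(y_n-a_n)(y_n-b_n)}{2y_n}.
\]
With $\mathsf{C}_0=0$, one has $d_n=\mu_1+\mu_3+\hf-\mathsf{A}_n-\mathsf{C}_n$. The recurrence
\begin{equation}\label{rec}
z\widehat P_n(z)=\widehat P_{n+1}(z)+d_n\widehat P_n(z)+\mathsf{A}_{n-1}\mathsf{C}_n\widehat P_{n-1}(z),\qquad \widehat P_{-1}=0,\quad \widehat P_0=1,
\end{equation}
is the one defining the monic Bannai--Ito polynomials, in the parametrization of \cite[\S8]{Survey} with $\mu_1$ and $\mu_2$ exchanged.

For $1\le n\le N$ we have $|a_n|<y_n<|b_n|$, so $\kappa_ne_n>0$. Expand $\chi_k=\sum_{n=0}^Nc_n\psi_n$ and apply $K_2$. By \eqref{tri}, the numbers $e_1\cdots e_nc_n$ obey \eqref{rec} at $z=\Omega_k$ for $n<N$. They are thus equal to $c_0\widehat P_n(\Omega_k)$, and $c_0\neq0$ because $\chi_k\neq0$. Computing $c_n$ by orthogonality gives the formula of \cite{BGVZ}: for $0\le n,k\le N$,
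\[
\widehat P_n(\Omega_k)=\frac{e_1\cdots e_n}{h_nc_0}\int_{-1}^{1}w\,\chi_k\psi_n\,dx,\qquad
c_0=\frac1{h_0}\int_{-1}^{1}w\,\chi_k\,dx.
\]

\section{Conclusion}
We have derived the relations of \cite{BGVZ} from the two products $K_3R$ and $RK_3$, and shown that no further relation holds among $K_1,K_2,K_3$ and $Q$. The argument also explains the form of the generators \eqref{K}. The elements $K_1\pm K_2$ are Hecke intertwiners plus arbitrary multiples of the corresponding involutions, and these two multiples are the parameters $\mu_4\pm\mu_3$.

\end{document}
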